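\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{convnot}{Convention and notation}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
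\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Localization for parabolic Slodowy varieties]{The localization theorem for parabolic Slodowy varieties of Levi type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a semisimple group of any type and a nilpotent element which is principal in a Levi subalgebra, we find exactly which twisted differential operators on a partial flag variety give rise to a Beilinson--Bernstein equivalence on the corresponding Slodowy variety. The exceptional parameters form a finite union of hyperplanes, as conjectured by Losev. These hyperplanes are read off from the tangent weights of the Langlands dual Slodowy variety.
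\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be a simply connected complex semisimple group, $P$ a parabolic subgroup and $\pi:T^*(G/P)\to\fg$ the moment map. The preimage $X$ of the Slodowy slice at a nilpotent element $e$ is a \emph{parabolic Slodowy variety}. Its connected components are conical symplectic resolutions. Each sheaf $\cD_\lambda$ of twisted differential operators on $G/P$ yields a quantization $\cA_\lambda$ of $X$, whose algebra of global sections we denote by $A_\lambda$. One says that \emph{abelian} (resp.\ \emph{derived}) \emph{localization} holds if $\Gamma$ (resp.\ $R\Gamma$) is an equivalence from coherent $\cA_\lambda$-modules to finitely generated $A_\lambda$-modules (resp.\ between the bounded derived categories).

Abelian localization holds when the infinitesimal character is regular and dominant \cite{BB,Gi,DK}, but this condition is not necessary in general. Extending a conjecture of \cite{BL} on quiver varieties, Losev predicts that, for any conical symplectic resolution, the parameters where $A_\lambda$ has infinite global dimension form a finite union of hyperplanes \cite[Conj.\,1.3.2]{Lo}. In particular, there should be no isolated failure in higher codimension. He proves this for quiver varieties of finite and affine type A, which covers $G=\mathrm{SL}_n$. He also points out that the exact localization locus is not known for general parabolic Slodowy varieties \cite[\S1.4]{Lo}. We treat, in all types, those for which $e$ is principal in a Levi subalgebra.

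\begin{convnot}
We fix a Cartan subalgebra $\fh$, with roots $\Phi\supset\Phi^+$, Weyl group $W$ and weight lattice $\Lambda$. We denote by $(\ ,\ )$ the $\C$-bilinear form on $\fh^*$ given by the Killing form. A set $I$ of simple roots determines $\Phi_I$, $W_I$, $\rho_I$, a Levi subalgebra $\fl_I$ and the standard parabolic subgroup $P$. We set
\[
\fz=\{\lambda\in\fh^*\mid(\lambda,\Phi_I)=0\},\qquad \mu=\lambda+\rho_I\quad(\lambda\in\fz).
\]
The sheaf $\cD_\lambda$ is twisted by $\cO(\mu-\rho)$, where dominant weights give nef line bundles. Thus $\cD_0$ acts on half-forms. We call $\lambda$ \emph{fair} if $\re\langle\lambda,\alpha^\vee\rangle\geq0$ for all $\alpha\in\Phi^+$. We fix $\theta\in\Lambda\cap\fz$ with $\cO(\theta)$ ample, and call $\beta\in\fz^*$ \emph{positive} if $\beta(\theta)>0$.

Throughout, $e$ is a principal nilpotent element of $\fl_J$, for a second set $J$ of simple roots, and $X$ is assumed nonempty. We fix a dominant weight $\varpi$ with stabilizer $W_J$. The letter $E$ always stands for a finite-dimensional module.
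\end{convnot}

For $\beta\in\fz^*\smallsetminus\{0\}$ and $k\in\frac12\Z$, set
\[
R(\beta,k)=\{\alpha\in\Phi\mid\alpha^\vee|_{\fz}=\beta,\ \langle\rho_I,\alpha^\vee\rangle=k\}.
\]
If $\zeta\in\fh^*$ is real on the roots involved, set
\begin{multline}\label{eq:m}
m_\zeta(\beta,k)=\#\{\alpha\in R(\beta,k)\mid(\zeta,\alpha)<0\}+\#\{\alpha\in R(\beta,k+1)\mid(\zeta,\alpha)>0\}\\
-\min\bigl(\#R(\beta,k),\#R(\beta,k+1)\bigr).
\end{multline}
Let $\Xi$ be the finite set of pairs $(\beta,k)$ such that $m_\zeta(\beta,k)>0$ for some $\zeta\in W\varpi$ with $(\zeta,\alpha)>0$ for all $\alpha\in I$. Then
\[
\Sigma=\{\lambda\in\fz\mid\beta(\lambda)+k\in\Z_{<0}\text{ and }\beta(\lambda)\geq0\text{ for some }(\beta,k)\in\Xi\}
\]
is a finite union of affine hyperplanes. We prove that it is the exceptional locus.

\begin{theo}\label{T1}
For $\lambda\in\fz$, the following conditions are equivalent:
\begin{enumerate}
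\item $\lambda\notin\Sigma$;
\item $A_\lambda$ has finite global dimension;
\item derived localization holds for $\cA_\lambda$.
\end{enumerate}
If $\lambda$ is fair, they are also equivalent to abelian localization for $\cA_\lambda$.
\end{theo}

This confirms Losev's prediction for all the quantizations of $X$ that come from $G/P$. These are all the quantizations of $X$ when $H^2(G/P)\to H^2(X)$ is onto. We make no claim about other quantizations, nor about nilpotent elements which are not principal in a Levi subalgebra.

For example, if $e=0$, then $\Sigma$ is the set of $\lambda$ for which $\mu$ is singular. Let $G/P$ be the Lagrangian Grassmannian of $\mathrm{Sp}_4$, so that $\mu=(a+\frac12,a-\frac12)$. Then $\Sigma=\{a=0,\pm\frac12\}$ for $e=0$, whereas $\Sigma=\{a=0\}$ for $e$ in the minimal orbit.

The closest earlier result is in \cite[\S1.6]{Lo}. Where $\Gamma$ is exact, it shows that a related locus, defined by means of category $\cO$, has codimension one. Two difficulties remain there outside type A: that locus might contain hyperplanes along which localization holds, and one has to pass from category $\cO$ to all modules. We avoid both by reducing to a question on the scalar generalized Verma module $M$ of highest weight $\mu-\rho$. Let $\cO^\fp_\mu$ be the parabolic category $\cO$ with weights in $\mu+\Lambda$. For a module $N$, let $V(N)\subset\fg$ be the associated variety of $U(\fg)/\Ann N$.

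\begin{theo}\label{T2}
For fair $\lambda$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] abelian localization holds for $\cA_\lambda$;
\item[(b)] every simple $L\in\cO^\fp_\mu$ with $e\in V(L)$ is a quotient of some $M\otimes E$;
\item[(c)] $\beta(\lambda)+k\notin\Z_{<0}$ for all $(\beta,k)\in\Xi$ with $\beta$ positive.
\end{enumerate}
\end{theo}

The proof goes as follows. Exchanging $I$ and $J$ and passing to the Langlands dual group gives a second parabolic Slodowy variety $Y$. The set $\Xi$ lists its tangent weights at the fixed points of a torus. Its symplectic form matches a weight $f$ with $-f-\hbar$, so that each compact invariant curve produces a weight which is smaller by $\hbar$. This has two consequences. If (c) holds, the pairing with $\mu$ is strictly monotone along compact curves, hence along the links in Jantzen's sum formula, and the extremal weight argument of \cite{BB} gives (b). If (c) fails, the smallest weight belongs to a non-compact curve, and this curve produces a simple module violating (b).

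The duality between $X$ and $Y$ is an instance of the symplectic duality of \cite{BLPW}, and the link between $X$ and singular blocks of $\cO^\fp$ is due to Webster \cite{We}. The principle that the walls of one variety are governed by the torus weights of its dual comes from \cite{BLPW,AO}. The cycles of Section \ref{S2} are the stable envelopes of \cite{MO}.

Theorem \ref{T1} also gives a sharp non-vanishing statement on $G/P$ at singular infinitesimal character.

\begin{coro}\label{C3}
Let $\lambda$ be fair. Then $\lambda\notin\Sigma$ if and only if every coherent $\cD_\lambda$-module $\cM$ with $e\in\overline{G\cdot\pi(\Char\cM)}$ has a nonzero global section.
\end{coro}

\section{Review on quantized Slodowy varieties and parabolic category $\cO$}\label{S1}

We first state the known results that we use. We then prove the equivalence of (a) and (b) in Theorem \ref{T2}, and translate (b) in terms of the Weyl group.

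\subsection{Quantizations}
Set $D_\lambda=\Gamma(G/P,\cD_\lambda)$. The sheaf $\cA_\lambda$ is the quantum Hamiltonian reduction of $\cD_\lambda$. We denote the same reduction on Harish-Chandra $U(\fg)$-bimodules by $B\mapsto B_\dagger$.

\begin{enumerate}
\item[(Q1)] The functor $\dagger$ is exact and monoidal. One has $B_\dagger=0$ if and only if $e$ is not in the associated variety of $B$ \cite[\S4]{Gi}.
\item[(Q2)] For dominant $\chi\in\Lambda\cap\fz$, the reduction of $\cO(\chi)\otimes\cD_\lambda$ is an invertible $(\cA_{\lambda+\chi},\cA_\lambda)$-bimodule, with global sections $\Gamma(G/P,\cO(\chi)\otimes\cD_\lambda)_\dagger$. Indeed, $\cO(\chi)$ has no higher cohomology on $T^*(G/P)$ and the slice is transversal, so both sides have associated graded $\Gamma(X,\cO(\chi))$ (cf.\ \cite{Gi,Lo}). In particular $A_\lambda=(D_\lambda)_\dagger$.
\item[(Q3)] Abelian localization holds for $\cA_{\lambda+n\theta}$ when $n\gg0$ \cite[\S5]{BPW}.
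\item[(Q4)] On a parabolic Slodowy variety, derived localization holds if and only if $A_\lambda$ has finite global dimension \cite[\S1.5]{Lo}.
\item[(Q5)] As an algebra with a map from $U(\fg)$, $D_\lambda$ is unchanged if $P$ is replaced by another parabolic subgroup with Levi subalgebra $\fl_I$ (\cite[\S4]{Lo2} and \cite[\S3]{BPW}). Hence the same is true of $A_\lambda$.
\end{enumerate}

\subsection{Parabolic category $\cO$}\label{ssO}
Let $\Delta(\eta)$ and $L(\eta)$ be the Verma module and the simple module of highest weight $\eta-\rho$. We call $\eta$ \emph{$I$-positive} if $(\eta,\alpha)>0$ for all $\alpha\in I$. The simple objects of $\cO^\fp_\mu$ are the $L(\eta)$ with $\eta\in\mu+\Lambda$ $I$-positive. The corresponding generalized Verma module $M(\eta)$ has class $\sum_{u\in W_I}\sgn(u)[\Delta(u\eta)]$, and $M=M(\mu)$. The projective cover $P(\eta')$ of $L(\eta')$ has a filtration in which $M(\eta)$ occurs $[M(\eta):L(\eta')]$ times \cite[Ch.\,9]{Hu}.

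Let $\Phi_\lambda$ be the set of roots which are integral on $\mu$, and $W_\lambda$ its Weyl group. For $I$-positive $\eta,\eta'$, set
\begin{equation}\label{eq:Omega}
\Omega(\eta,\eta')=\sum\sgn(u),
\end{equation}
where the sum is over the pairs $(\gamma,u)\in(\Phi_\lambda^+\smallsetminus\Phi_I)\times W_I$ such that $(\eta,\gamma)>0$ and $us_\gamma\eta=\eta'$. By Jantzen's sum formula \cite{Ja1}, $M(\eta)$ has a finite filtration $M^1\supset M^2\supset\cdots$, starting with its radical, such that
\begin{equation}\label{eq:Jantzen}
\sum_{i\geq1}[M^i]=\sum_{\eta'}\Omega(\eta,\eta')[M(\eta')].
\end{equation}

Fix $\chi=n\theta$ with $n$ so large that (Q3) applies to $\lambda'=\lambda+\chi$ and that $\mu'=\mu+\chi$ has strictly dominant real part. Set $M'=M(\mu')$, and $L_x=L(x\mu')$ for $x\in W_\lambda$. Let $\leq_R$ be the preorder on $W_\lambda$ generated by declaring $x'\leq_Rx$ when the Kazhdan--Lusztig element $C'_x$ occurs in $C'_{x'}C'_s$ for a simple reflection $s$.

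\begin{enumerate}
\item[(O1)] Let $\cF(N,N')$ denote the $\ad\fg$-finite part of $\Hom_\C(N,N')$. The map $U(\fg)\to\cF(M',M')$ is onto. Each two-sided ideal $\cJ\supset\Ann M'$ is the annihilator of $M'/\cJ M'$. Each simple object of $\cO^\fp_\mu$ is a quotient of some $M'\otimes E$ (\cite{BG}, \cite[Ch.\,6]{Ja2}).
\item[(O2)] One has $[\Delta(y\mu'):L_x]=P_{y,x}(1)$. Moreover, $L_{x'}$ is a subquotient of some $L_x\otimes E$ if and only if $x'\leq_Rx$ (\cite{BB,BK,So}, \cite[Ch.\,16]{Ja2}).
\item[(O3)] One has $\Ann L_{yx}\subset\Ann L_x$ if $\ell(yx)=\ell(y)+\ell(x)$ in $W_\lambda$. If $w\in W$ and $w\Phi_\lambda^+\subset\Phi^+$, then $\Ann L(wx\mu')=\Ann L_x$ \cite[Ch.\,5]{Ja2}.
\item[(O4)] The variety $V(L_x)$ is the closure of a nilpotent orbit $\mathbb O$. The classes $[L_y]$ with $y\leq_Rx$ span a $W_\lambda$-module $K_x$ under coherent continuation, and $\Ind_{W_\lambda}^WK_x$ contains the Springer representation of $\mathbb O$ \cite{Jo}. Here the zero orbit corresponds to the sign character, and a simple reflection $s$ acts on $[L_y]$ by $-1$ if $ys>y$.
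\end{enumerate}
We also use freely the translation principle \cite[Ch.\,7]{Hu} and the inclusion $V(N\otimes E)\subset V(N)$.

\emph{From now on and until Section \ref{ssT1}, $\lambda$ is fair.}

\begin{lemma}\label{Lproj}
If $[M(\eta):L(\mu)]\neq0$, then $\eta=\mu$. Hence $M=P(\mu)$.
\end{lemma}

\begin{proof}
The weight $\nu=\eta-\mu$ is a sum of positive roots, and it is dominant for $I$ since $\eta$ is $I$-positive. So $\re(\lambda,\nu)\geq0$ and $(\rho_I,\nu)\geq0$. The equality $(\eta,\eta)=(\mu,\mu)$ reads $2(\mu,\nu)+(\nu,\nu)=0$, and it forces $\nu=0$.
\end{proof}

\subsection{Missing modules}

\begin{definition}
An object $N$ of $\cO^\fp_\mu$ is \emph{missing} if $\Hom(M\otimes E,N)=0$ for all $E$.
\end{definition}

By Lemma \ref{Lproj}, missing modules form a Serre subcategory. It is stable under tensoring with any $E$.

\begin{proposition}\label{Pmiss}
The functor $\Gamma$ is exact on coherent $\cA_\lambda$-modules. It is an equivalence if no missing simple module $L$ satisfies $e\in V(L)$. Otherwise it kills a nonzero module.
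\end{proposition}

\begin{proof}
Set $B_+=\Gamma(\cO(\chi)\otimes\cD_\lambda)$ and $B_-=\Gamma(\cO(-\chi)\otimes\cD_{\lambda'})$. The fibre of $\cD_\lambda$ at the base point is $M$, up to the antipode. Frobenius reciprocity therefore gives identifications, which reverse the order of composition,
\[
D_\lambda=\cF(M,M),\quad D_{\lambda'}=\cF(M',M'),\quad B_+=\cF(M',M),\quad B_-=\cF(M,M').
\]
If $E$ is simple of lowest weight $-\chi$, then $M$ is a quotient of $M'\otimes E$, hence a direct summand. So $B_-B_+=D_\lambda$. Let $\cJ=B_+B_-\subset D_{\lambda'}$.

By (Q1), applying $\dagger$ gives a Morita context between $A_\lambda$ and $A_{\lambda'}$ whose pairing to $A_\lambda$ is onto. Hence $(B_+)_\dagger$ is a finitely generated projective $A_{\lambda'}$-module with trace ideal $\cJ_\dagger$. By (Q2) and (Q3), $\Gamma$ is identified with $\Hom_{A_{\lambda'}}((B_+)_\dagger,\cdot)$. It is thus exact, it kills exactly the $A_{\lambda'}/\cJ_\dagger$-modules, and it is an equivalence if $\cJ_\dagger=A_{\lambda'}$. By (Q1) and (O1), this last condition means that $e\notin V(N)$, where $N=M'/\cJ M'$.

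It remains to show that $V(N)$ is the union of the $V(L)$ for $L$ simple and missing. The submodule $\cJ M'=\cF(M,M')M$ is the sum of the images of all maps $M\otimes E\to M'$. As $M\otimes E$ is projective, $N$ is the largest missing quotient of $M'$. In particular its composition factors are missing. Conversely, let $L$ be simple and missing. By (O1) there is a nonzero map $M'\to L\otimes E^*$, and it factors through $N$. So $L$ is a quotient of $N\otimes E$, and $V(L)\subset V(N)$.
\end{proof}

This proves (a)$\Leftrightarrow$(b) in Theorem \ref{T2}. The proof also shows that it suffices to test (b) on the modules $L_x$.

Let $\bar\mu\in W_\lambda\mu$ be dominant for $\Phi^+_\lambda$, and let $x_0$ be the longest element of $W_\lambda$ such that $x_0\bar\mu=\mu$.

\begin{lemma}\label{Lcell}
A module $L_x\in\cO^\fp_\mu$ is not missing if and only if $x_0\leq_Rx$.
\end{lemma}

\begin{proof}
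By Lemma \ref{Lproj}, $\dim\Hom(M\otimes E,L_x)=[L_x\otimes E^*:L(\mu)]$. Translation from $\mu'$ to $\bar\mu$ sends $L_{x_0}$ to $L(\mu)$. By adjunction, $L_{x_0}$ is a quotient of a translate of $L(\mu)$. We conclude by (O2).
\end{proof}

We say that $x\in W_\lambda$ is \emph{$\zeta$-long} if $\zeta$ is dominant for $\Phi_\lambda^+$ and $x$ is the longest element of $xW_{\lambda,\zeta}$, where $W_{\lambda,\zeta}$ is the stabilizer of $\zeta$ in $W_\lambda$.

\begin{lemma}\label{Llong}\mbox{}
\begin{enumerate}
\item If $e\in V(L_x)$, then some $y\leq_Rx$ is $\zeta$-long for some $\zeta\in W\varpi$.
\item If $x$ is $\zeta$-long for some $\zeta\in W\varpi$, then $e\in V(L_x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $V(L_x)=\overline{\mathbb O}$. The total cohomology of the Springer fibre of $e$ is $\Ind_{W_J}^W\C$ \cite{Lu}. Since $e\in\overline{\mathbb O}$, it contains the Springer representation of $\mathbb O$ \cite{BM}. By (O4) and Mackey's formula, $K_x$ has nonzero coinvariants under $W_{\lambda,\zeta}$ for some $\zeta\in W\varpi$, which we may take dominant for $\Phi^+_\lambda$. The class $[L_y]$ vanishes in these coinvariants unless $y$ is $\zeta$-long.

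(2) Let $v$ be the longest element of $W_{\lambda,\zeta}$. Choose $w\in W$ making $\zeta+\varepsilon\rho$ dominant for small $\varepsilon>0$. Then $w\zeta=\varpi$ and $w\Phi_\lambda^+\subset\Phi^+$. By (O3), $\Ann L_x\subset\Ann L$, where $L=L(wv\mu')$.

The weight $wv\mu'$ is antidominant for $\fl_J$. So the highest weight vector of $L$ generates a Verma module over $\fl_J$. Filter $L$ by means of this vector. The associated graded module is the quotient of the symmetric algebra on the negative root vectors by an $\fh$-stable ideal, and this ideal has no nonzero component of weight in $\Z\Phi_J$. Hence the associated variety of $L$ contains the nilradical of a Borel subalgebra of $\fl_J$. Therefore $e\in V(L)\subset V(L_x)$.
\end{proof}

\section{The dual Slodowy variety}\label{S2}

In this section we attach a variety $Y$ to certain subsystems of $\Phi$. We describe its invariant curves and its Lagrangian cycles.

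\subsection{Fixed points and tangent weights}
We call $\Psi\subset\Phi$ \emph{admissible} if it consists of all roots $\alpha$ such that $\alpha^\vee|_\fz$ lies in a given subgroup of $\fz^*$. Then $\Psi\supset\Phi_I$, and $\Psi^\vee$ is a closed subsystem of $\Phi^\vee$. For example, $\Phi_\lambda$ is admissible because $\mu$ is integral on $I$.

Fix an admissible $\Psi\subset\Phi_\lambda$. Let $K$ be the connected subgroup of the Langlands dual group with maximal torus $T^\vee$ and roots $\Psi^\vee$. We write $\fk=\fh^*\oplus\bigoplus_{\alpha\in\Psi}\fk_\alpha$, where $\fk_\alpha$ has weight $\alpha^\vee$. Let $\check B$ be the standard Borel subgroup and $\fn$ the nilradical of its Lie algebra. Let $K_I$ be the Levi subgroup attached to $I$, and $\fn_I=\fn\cap\fk_I$. Choose a principal $\mathfrak{sl}_2$-triple $(\check e,2\rho_I,\check f)$ in $\fk_I$, and set $S=\check e+\fk^{\check f}$.

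If $\eta\in\fh^*$ is real on $\Psi$, let $\fp_\eta\subset\fk$ be the parabolic subalgebra with nilradical
\[
\fu_\eta=\bigoplus_{(\eta,\alpha)>0}\fk_\alpha.
\]
Fix $\xi$ real and dominant on $\Psi$, and let $\cP$ be the variety of conjugates of $\fp_\xi$. Its $T^\vee$-fixed points are the $\fp_\eta$ with $\eta\in W_\Psi\xi$. Let $\check\pi:T^*\cP\to\fk$ be the moment map, which is proper and transversal to $S$. We set
\[
Y=Y(\Psi,\xi)=\check\pi^{-1}(S).
\]
This is a smooth symplectic variety of dimension $2\dim\cP-\dim[\fk,\check e]$.

The torus $T^\vee\times\C^*$ acts on $T^*\cP$ and on $\fk$, an element $(t,\hbar)$ of its Lie algebra acting on $\fk$ by $\ad t-\hbar$. Let $\T$ be the subtorus defined by $t=z+\hbar\rho_I$ with $z\in\fz$, and let $Z\subset\T$ be defined by $\hbar=0$. Then $\T$ fixes $\check e$ and acts on $Y$. We write its weights as $f=\beta+k\hbar$. We call $f$ positive if $\beta$ is positive, and we set $f(\lambda)=\beta(\lambda)+k$. Thus $\fk_\alpha$ has a weight whose value at $\lambda$ is $\langle\mu,\alpha^\vee\rangle-1$.

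\begin{lemma}\label{Ltan}
The $Z$-fixed points of $Y$ are the $p_\eta=(\check e,\fp_\eta)$ with $\eta\in W_\Psi\xi$ $I$-positive. The weights of $T_{p_\eta}Y$ are the $\beta+k\hbar$, with multiplicity $m_\eta(\beta,k)$, where $\beta$ runs over the nonzero restrictions of elements of $\Psi^\vee$. They are permuted by $f\mapsto-f-\hbar$, and they take integer values at $\lambda$.
\end{lemma}

\begin{proof}
A fixed point lies over a nilpotent element of the Kostant section $S\cap\fk_I$, hence over $\check e$. Its parabolic subalgebra is $K_I$-conjugate to some $\fp_\eta$. It meets $\fk_I$ in the unique Borel subalgebra containing $\check e$, so it equals $\fp_\eta$ for an $I$-positive $\eta$.

The tangent space is $\fk/\fp_\eta+\fu_\eta-[\fk,\check e]$ as a virtual representation, the last two terms being shifted by $-\hbar$. These are the three terms of \eqref{eq:m}, since $\ad\check e$ has maximal rank between consecutive eigenspaces of $\rho_I$. The symmetry comes from the symplectic form, and the integrality from $\Psi\subset\Phi_\lambda$.
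\end{proof}

By a \emph{tangent weight} of $Y$ we mean a weight of some $T_{p_\eta}Y$. The cocharacter $\theta$ of $Z$ has the same fixed points as $Z$. Since $\check\pi$ is proper, its attracting set is
\[
Y^+=\check\pi^{-1}(S\cap\fn).
\]
This is the disjoint union of the Bia{\l}ynicki-Birula cells $C_\eta$. Each $C_\eta$ is $\T$-isomorphic to the positive part of $T_{p_\eta}Y$, so it has dimension $\frac12\dim Y$. Let $\eta\succeq\eta'$ be the transitive closure of the relation $p_\eta\in\overline{C_{\eta'}}$.

\subsection{Invariant curves}
Let $C\subset Y$ be an irreducible complete $\T$-stable curve. Its normalization is $\mathbb P^1$, with weights $g$ and $-g$ at the two fixed points, where $g$ is positive. Let $p_{\eta_+}$ and $p_{\eta_-}$ be their respective images. For some integer $b\geq1$, $-bg$ is a weight at $p_{\eta_-}$. By Lemma \ref{Ltan},
\begin{equation}\label{eq:shift}
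bg-\hbar\ \text{ is a positive tangent weight of }Y.
\end{equation}
Let $\delta\in H^2_{T^\vee}(\cP,\C)$ be the class whose restriction to $\fp_\eta$ is the linear form $(\eta,\cdot)$. The image of $-\delta$ in ordinary cohomology is a real ample class, and $C$ embeds in $\cP$. Hence
\begin{equation}\label{eq:deg}
(\eta_--\eta_+,z+\hbar\rho_I)=c\,g\quad\text{for some }c>0.
\end{equation}

\begin{lemma}\label{Lmono}
The relation $\succeq$ is a partial order. Assume that $f(\lambda)\geq0$ for every positive tangent weight $f$. Then $\eta\succ\eta'$ implies $(\eta-\eta',\mu)>0$.
\end{lemma}

\begin{proof}
Let $p_\eta\in\overline{C_{\eta'}}$ with $\eta\neq\eta'$. We first check that the repelling set of $p_\eta$ in $\overline{C_{\eta'}}$ has positive dimension. Take a $\T$-stable affine neighbourhood $\operatorname{Spec}R$ of $p_\eta$ in $\overline{C_{\eta'}}$. Grade $R$ by $\theta$, so that attracted coordinates have positive degree. The general point is not attracted to $p_\eta$, so $R_{<0}\neq0$. As $R$ is a domain, the projective morphism $\operatorname{Proj}R_{\leq0}\to\operatorname{Spec}R_0$ is onto. Its fibre over the image of $p_\eta$ provides a repelled orbit.

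This repelling set is a $\T$-stable affine cone, so it contains a one-dimensional $\T$-orbit. The orbit lies in $Y^+$. Its closure is therefore a complete curve in $\overline{C_{\eta'}}$ with $\eta_-=\eta$. By \eqref{eq:deg}, $(\eta_+,\theta)<(\eta_-,\theta)$, up to a common complex constant. Iterating, we join $p_\eta$ to $p_{\eta'}$ by a chain of such curves. In particular $(\eta-\eta',\theta)>0$, so $\succeq$ is an order.

Under the assumption, \eqref{eq:shift} gives $bg(\lambda)\geq1$ for each curve of the chain. We conclude by evaluating \eqref{eq:deg} at $z=\lambda$, $\hbar=1$.
\end{proof}

\begin{lemma}\label{Lescape}
If $f(\lambda)<0$ for some positive tangent weight $f$, then $\check\pi(Y^+)\not\subset\fu_\mu$.
\end{lemma}

\begin{proof}
Choose a positive tangent weight $f$ with $f(\lambda)$ minimal, and a line of weight $f$ in a cell $C_\eta$. If its closure were complete, \eqref{eq:shift} would give the positive tangent weight $bf-\hbar$, whose value at $\lambda$ is smaller. So the line is closed in $Y$, and the proper map $\check\pi$ is not constant on it.

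Let $y\neq\check e$ be in its image. Then $y$ has a nonzero component in some $\fk_\alpha$ whose $\T$-weight is a positive multiple of $f$. Thus the integer $\langle\mu,\alpha^\vee\rangle-1$ is negative, and $y\notin\fu_\mu$.
\end{proof}

\subsection{Slices of characteristic cycles}
We normalize the characteristic cycle of a constructible function on $\cP$ by $\CC(\mathbf1_N)=(-1)^{\dim N}[T^*_N\cP]$ for $N$ smooth and closed. Let $\mathbf1_\eta$ be the indicator function of the Schubert cell $\check B\fp_\eta$. We consider pairs $(\varphi,\fu)$ of two kinds:
\begin{enumerate}
\item[(i)] $\varphi$ is a combination of the $\mathbf 1_\eta$, and $\fu=\fn$;
\item[(ii)] $\xi$ is regular, $\varphi$ is the indicator function of the variety of Borel subalgebras contained in $\fp_\mu$, and $\fu=\fu_\mu$.
\end{enumerate}
In both cases $\CC(\varphi)$ is supported in $\check\pi^{-1}(\fu)$. Let $c_\eta(\varphi)$ be the restriction of its $T^\vee\times\C^*$-equivariant class to the point $(0,\fp_\eta)$. Writing $\eu$ for Euler classes, we have
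\begin{equation}\label{eq:csm}
c_\eta(\varphi)|_{\hbar=0}=\varphi(\fp_\eta)\eu(T_{\fp_\eta}\cP).
\end{equation}
This is clear in case (ii). In case (i) it holds because the $\CC(\mathbf1_\eta)$ are, up to sign, the stable envelopes of $T^*\cP$ \cite{AMSS}. We will also need their Chevalley formula \cite{Su,AMSS}: with one sign for the whole sum,
\begin{equation}\label{eq:chev}
\delta\cdot[\CC(\mathbf1_{\eta'})]=(\eta',\cdot)[\CC(\mathbf1_{\eta'})]\pm\hbar\sum_{\substack{\alpha\in\Psi^+\\(\eta',\alpha)<0}}(\eta',\alpha)[\CC(\mathbf1_{s_\alpha\eta'})].
\end{equation}

\subsubsection{Construction of the slice}
In both cases $\fu\cap\fk_I=\fn_I$. Moreover $S\cap\fu\subset S\cap\fn$. Indeed, a root vector combination in $\fk^{\check f}\cap\fu_\mu$ of $Z$-weight $\beta$ has $\beta(\lambda)>0$, so $\beta$ is positive because $\lambda$ is fair.

Set $N_\fu=\fk/(\fu+\fk^{\check f})$ and $r=\#\Phi_I^+$. The $Z$-fixed part of $N_\fu$ has dimension $r$, is independent of $\fu$, and its weights are nonzero multiples of $\hbar$. The rest of $\fk$ is a sum of pairs of simple $\mathfrak{sl}_2$-modules of the same dimension $2s+1$ and of opposite $Z$-weights $\pm\beta$. Each pair contributes $2s$ weights to $N_\fu$. This is clear for $\fn$. For $\fu_\mu$ the number is
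\[
\#\{k\mid-s<k\leq\min(s,-\beta(\lambda))\}+\#\{k\mid-s<k\leq\min(s,\beta(\lambda))\}=2s,
\]
where $k$ and $\beta(\lambda)$ lie in $s+\Z$. Hence $\dim N_\fu=\frac12\dim[\fk,\check e]$, and $\hbar^{-r}\eu(N_\fu)|_{\hbar=0}$ is a nonzero polynomial on $\fz$ which is independent of $\fu$ up to sign.

Let $\sigma(\varphi)$ be the refined pullback of $\CC(\varphi)$ along the embedding $S\cap\fu\hookrightarrow\fu$ of an affine subspace. Its expected dimension is $\frac12\dim Y$, and it is supported in $Y^+$. So the intersection is proper, and $\sigma(\varphi)$ is a combination of the $[\overline{C_\eta}]$. If $\pm\CC(\varphi)$ is effective, the support of $\sigma(\varphi)$ is the whole intersection of $Y$ with the support of $\CC(\varphi)$. The excess intersection formula \cite[Th.\,6.3]{Fu} gives
\begin{equation}\label{eq:excess}
[\CC(\varphi)]|_Y=\eu(N_\fu)\,[\sigma(\varphi)]\quad\text{in }H^*_\T(Y).
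\end{equation}

\subsubsection{Computation of the slice}
For $I$-positive $\eta\in W_\Psi\xi$, set
\[
\sigma_\eta=\sigma(\mathbf1_\eta),\qquad a_\eta(\varphi)=\sum_{u\in W_I}\sgn(u)\,\varphi(\fp_{u\eta}).
\]

\begin{proposition}\label{Pslice}
One has $\sigma(\varphi)=\pm\sum_\eta a_\eta(\varphi)\sigma_\eta$, with the sign $+$ in case \textup{(i)}. The $\T$-equivariant restriction of $[\sigma_{\eta'}]$ to $p_\eta$ is nonzero for $\eta=\eta'$, and it vanishes unless $\eta\succeq\eta'$.
\end{proposition}

\begin{proof}
Let $F=T^*(K_I\fp_\eta)$ be the component of $(T^*\cP)^Z$ containing $p_\eta$. The restriction of $[\CC(\varphi)]$ to $F$ is supported over $\fu\cap\fk_I=\fn_I$. Its direct image to $\fn_I$ is $q[\fn_I]$ for some polynomial $q(t,\hbar)$. By localization,
\[
q=\sum_{u\in W_I}c_{u\eta}(\varphi)\,\frac{\prod_{\alpha\in\Phi_I^+}(\alpha^\vee-\hbar)}{\prod_{\alpha\in u\Phi_I^+}(-\alpha^\vee)(\alpha^\vee-\hbar)}.
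\]
We specialize $q$ in two ways.

First take $t=z+\hbar\rho_I$ with $\hbar\neq0$. If $u\neq1$, then after cancellation the denominator is nonzero, and the numerator retains a factor $\alpha^\vee-\hbar=0$ with $\alpha\in I$. Only the term $u=1$ survives. So $q$ restricts to a fixed nonzero constant times $\hbar^{-r}c_\eta(\varphi)$. The line $\C\check e$ is $\T$-fixed, so on $\T$ the class $c_\eta(\varphi)$ is also the restriction of $[\CC(\varphi)]$ to $p_\eta$.

Next take $\hbar=0$. Let $\nu_\eta$ be the Euler class of the normal space to $K_I\fp_\eta$ in $\cP$ at $\fp_\e$\footnotesize$_{\!\!}$\normalsize$_{\eta}$. By \eqref{eq:csm}, $q(t,0)=\sum_u\sgn(u)\varphi(\fp_{u\eta})\,u(\nu_\eta)$. On $\fz$ this equals $a_\eta(\varphi)\nu_\eta|_\fz$, and $\nu_\eta|_\fz\neq0$.

Comparing the two at $(z,0)$ and using \eqref{eq:excess}, we find that the $Z$-equivariant restriction of $[\sigma(\varphi)]$ to $p_\eta$ is $\pm a_\eta(\varphi)b_\eta$. Here $b_\eta\neq0$ depends only on $\eta$, and the sign depends only on $\fu$.

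The matrix of $Z$-equivariant restrictions of the $[\overline{C_{\eta'}}]$ to the $p_\eta$ is triangular for $\succeq$, with nonzero diagonal. So a combination of these cycles is determined by its restrictions, which gives the first assertion. The inverse matrix is triangular as well. Hence $\sigma_{\eta'}$ is a combination of the $[\overline{C_\eta}]$ with $\eta\succeq\eta'$, in which $[\overline{C_{\eta'}}]$ occurs. This gives the second assertion.
\end{proof}

\section{The localization theorem}\label{S3}

It remains to prove (b)$\Leftrightarrow$(c) in Theorem \ref{T2}. Each implication rests on one of the next two subsections.

\subsection{Linkage and generation in the integral case}\label{ssint}
Let $\fg_\lambda$ be the reductive Lie algebra with Cartan subalgebra $\fh$ and roots $\Phi_\lambda$. In this subsection we replace $\fg$ by $\fg_\lambda$, and $\Lambda$ by the group of all weights which are integral on $\Phi_\lambda$. Formula \eqref{eq:Jantzen} and Lemmas \ref{Lproj} and \ref{Lcell} remain valid, with the same $\mu$, $\mu'$ and $x_0$. In particular, by Lemma \ref{Lcell}, \emph{$L_x$ is missing for $\fg$ if and only if it is missing for $\fg_\lambda$.}

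Fix a dominant $\xi\in\Lambda$, possibly singular, and assume that
\begin{equation}\label{eq:pos}
f(\lambda)\geq0\quad\text{for every positive tangent weight $f$ of }Y(\Phi_\lambda,\xi).
\end{equation}

\begin{lemma}\label{Llink}
Let $\eta\neq\eta'$ be $I$-positive elements of $W_\lambda\xi$. If $[M(\eta):L(\eta')]\neq0$, then $(\eta-\eta',\mu)>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:Jantzen}, $L(\eta')$ occurs in some $M(\eta'')$ with $\Omega(\eta,\eta'')\neq0$. By induction on the height of $\eta-\eta'$, it is enough to prove the inequality for the pairs with $\Omega(\eta,\eta')\neq0$.

Write $\Omega(\eta,\eta')=\sum_\beta\Omega^\beta$, by grouping the pairs $(\gamma,u)$ in \eqref{eq:Omega} according to $\beta=\gamma^\vee|_\fz$. Each such pair satisfies
\[
(\eta-\eta',z)=(\eta,\gamma)\,\beta(z)\qquad(z\in\fz).
\]
So the $\beta$ which occur are positive multiples of each other, and the number $d_\beta=(\eta,\gamma)>0$ depends only on $\beta$. Choose the largest $\beta$ with $\Omega^\beta\neq0$. Let $\Psi\subset\Phi_\lambda$ be the admissible subsystem defined by $\Z\beta$. Then $\eta'\in W_\Psi\eta$. Let $Y$ be the variety attached to $\Psi$ and to this orbit. By Lemma \ref{Ltan}, its tangent weights are among those of $Y(\Phi_\lambda,\xi)$.

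Restrict \eqref{eq:chev} to the fixed points of $Y$, divide by $\eu(N_\fn)$, and apply Proposition \ref{Pslice}. The coefficient of $[\sigma_\eta]$ in $\delta\cdot[\sigma_{\eta'}]$ is $\pm\hbar\sum\sgn(u)(\eta',\alpha)$. The sum is over the $(\alpha,u)\in\Psi^+\times W_I$ with $(\eta',\alpha)<0$ and $s_\alpha\eta'=u\eta$. Setting $\gamma=u^{-1}\alpha$ identifies these pairs with the pairs of \eqref{eq:Omega} for which $\gamma\in\Psi$, and gives $(\eta',\alpha)=-(\eta,\gamma)$. By the choice of $\beta$, the coefficient is
\[
\mp\hbar\,d_\beta\,\Omega^\beta\neq0.
\]
On the other hand, $\delta$ acts diagonally on restrictions to the fixed points. By Proposition \ref{Pslice}, its matrix in the basis $[\sigma_\eta]$ of the localized cohomology is triangular for $\succeq$. Hence $\eta\succ\eta'$, and Lemma \ref{Lmono} applies.
\end{proof}

\begin{proposition}\label{Pgen}
Under assumption \eqref{eq:pos}, no module $L(\eta)$ with $\eta\in W_\lambda\xi$ $I$-positive is missing.
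\end{proposition}

\begin{proof}
Let $E$ be simple with extremal weight $\eta-\mu$. The projective module $M\otimes E$ is filtered by the $M(\mu+\nu)$, where $\nu$ runs over the highest weights of the $\fl_I$-constituents of $E$. Since $\eta-\mu$ is extremal and dominant for $I$, the module $M(\eta)$ occurs. So $M\otimes E$ has a summand $P(\eta')$ with $[M(\eta):L(\eta')]\neq0$.

Then $M(\eta')$ occurs too, so $\eta'-\mu$ is a weight of $E$. As $(\eta',\eta')=(\eta,\eta)$, we get
\[
0\geq(\eta'-\mu,\eta'-\mu)-(\eta-\mu,\eta-\mu)=2(\eta-\eta',\mu).
\]
By Lemma \ref{Llink}, $\eta'=\eta$. Thus $L(\eta)$ is a quotient of $M\otimes E$.
\end{proof}

\subsection{An obstruction on the dual flag variety}
We return to $\fg$. Take $\Psi=\Phi_\lambda$ and $\xi=\mu'$, so that $\cP$ is the flag variety of $K$. For $x\in W_\lambda$, let $\IC_x$ be the intersection complex of the Schubert variety $\overline{\check B\fp_{x\mu'}}$. Let $\cV(x)\subset\fn$ be the image of its microsupport under $\check\pi$.

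\begin{proposition}\label{Pobs}
If $L_x\in\cO^\fp_\mu$ is not missing, then $\cV(x)\cap S\subset\fu_\mu$.
\end{proposition}

\begin{proof}
Suppose that $C'_x$ occurs in $C'_{x'}C'_s$. Then a shift of $\IC_x$ is a summand of $p_s^*Rp_{s*}\IC_{x'}$, where $p_s$ is the $\mathbb P^1$-fibration attached to $s$. The microsupport estimates for smooth inverse images and proper direct images give $\cV(x)\subset\cV(x')$. By Lemma \ref{Lcell}, we may therefore assume that $x=x_0$.

Let $\varphi_1=\sum_yP_{y,x_0}(1)\mathbf1_{y\mu'}$, so that $\pm\CC(\varphi_1)$ is the effective cycle of $\IC_{x_0}$. Let $\eta=y\mu'$ be $I$-positive. By (O2) and translation to $\bar\mu$,
\[
a_\eta(\varphi_1)=\sum_{u\in W_I}\sgn(u)\,[\Delta(uy\bar\mu):L(\mu)].
\]
The weight $y\bar\mu$ is dominant for $I$. The sum vanishes if $y\bar\mu$ is not $I$-positive, and it equals $[M(y\bar\mu):L(\mu)]$ otherwise. By Lemma \ref{Lproj}, $a_\eta(\varphi_1)$ is $1$ if $y\bar\mu=\mu$, and $0$ if not.

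Let $\varphi_2$ be the function of case (ii). For any $y'\in W_\lambda$, one has $\fp_{y'\mu'}\subset\fp_\mu$ if and only if $y'\bar\mu=\mu$. Since $\mu$ is $I$-positive, the equality $uy\bar\mu=\mu$ with $u\in W_I$ forces $u=1$. Hence $a_\eta(\varphi_2)=a_\eta(\varphi_1)$ for all $\eta$.

By Proposition \ref{Pslice}, $\sigma(\varphi_1)=\pm\sigma(\varphi_2)$. The support of the first cycle has image $\cV(x_0)\cap S$, and the support of the second has image in $\fu_\mu$.
\end{proof}

\subsection{End of the proof of Theorem \ref{T2}}
Assume that (c) holds and that (b) fails. Then some missing $L_x$ satisfies $e\in V(L_x)$. By Lemma \ref{Llong}(1) and (O2), we may assume that $x$ is $\zeta$-long for some $\zeta\in W\varpi$.

We pass to $\fg_\lambda$ as in Section \ref{ssint}. Choose a dominant integral $\xi$ whose stabilizer in $W_\lambda$ is $W_{\lambda,\zeta}$. For each $y\in W_\lambda$, the weights $y\xi$ and $y\zeta$ have the same signs on $\Phi_\lambda$. By Lemma \ref{Ltan}, condition (c) implies \eqref{eq:pos}. Since $x$ is $\zeta$-long, translation to $\xi$ sends $L_x$ to $L(x\xi)$, which is therefore missing. This contradicts Proposition \ref{Pgen}.

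Conversely, assume that (c) fails for $(\beta,k)$, and let $\zeta'\in W\varpi$ be $I$-positive with $m_{\zeta'}(\beta,k)>0$. Since $\beta(\lambda)+k$ is an integer, the nonempty set $R(\beta,k)\cup R(\beta,k+1)$ lies in $\Phi_\lambda$. Let $\zeta\in W_\lambda\zeta'$ be dominant for $\Phi_\lambda^+$. By Lemmas \ref{Ltan} and \ref{Lescape}, $Y(\Phi_\lambda,\zeta)$ contains a point $(y,\fp')$ with $y\in S\cap\fn$ and $y\notin\fu_\mu$.

As $y\in\fn$, this point is conormal to the Schubert cell $\check B\fp'$. Write this cell as $\check B\fp_{x\zeta}$ with $x$ $\zeta$-long. The preimage of its closure in the flag variety is the Schubert variety of $x$. So $y$ lies in the moment image of the conormal variety of this Schubert variety, and in particular $y\in\cV(x)$.

Suppose that $s_\alpha x<x$ for some $\alpha\in I$. Then this Schubert variety is stable under the minimal parabolic subgroup attached to $\alpha$, and $y$ has no component in $\fk_\alpha$. This is impossible for $y\in S$. Hence $x\mu'$ is $I$-positive, that is, $L_x\in\cO^\fp_\mu$. By Proposition \ref{Pobs}, $L_x$ is missing. By Lemma \ref{Llong}(2), $e\in V(L_x)$. So (b) fails.\qed

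\subsection{Proof of Theorem \ref{T1}}\label{ssT1}
Now $\lambda\in\fz$ is arbitrary. Conditions (2) and (3) are equivalent by (Q4). A generic real element $\theta'\in\fz$ defines a parabolic subgroup $P'$ with Levi subalgebra $\fl_I$. If $\theta'$ is close to $\re\lambda$, then $\lambda$ is fair for $P'$. Replacing $P$ by $P'$ does not change $\Xi$ or $\Sigma$, and by (Q5) it does not change $A_\lambda$.

If $\lambda\notin\Sigma$, then (c) holds for any such $P'$. So abelian localization holds for $P'$, and $A_\lambda$ has finite global dimension. If $\lambda$ is fair for $P$, this applies to $P'=P$.

If $\lambda\in\Sigma$, let $(\beta,k)$ be as in the definition of $\Sigma$. Since $\beta(\lambda)\geq0$, we can choose $\theta'$ close to $\re\lambda$ with $\beta(\theta')>0$. Then (c) fails for $P'$. By Theorem \ref{T2} and Proposition \ref{Pmiss}, $R\Gamma$ kills a nonzero module on the Slodowy variety of $P'$. By (Q4), $A_\lambda$ has infinite global dimension. Hence neither derived nor abelian localization holds for $P$.\qed

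\subsection{Proof of Corollary \ref{C3}}
We keep the notation of the proof of Proposition \ref{Pmiss}. By \cite{BB}, the functor $\cM\mapsto N=\Gamma(\cO(\chi)\otimes\cM)$ is an equivalence onto finitely generated $D_{\lambda'}$-modules. The associated variety of $N$ is $\pi(\Char\cM)$ \cite{BoB}. The space $\Gamma(\cM)=\Hom_{D_{\lambda'}}(B_+,N)$ vanishes if and only if $\cJ N=0$.

So if $\Gamma(\cM)=0$, then $\pi(\Char\cM)$ lies in the associated variety of $D_{\lambda'}/\cJ$, with equality for $N=D_{\lambda'}/\cJ$. This variety is closed and $G$-stable. By Proposition \ref{Pmiss} and Theorem \ref{T1}, it contains $e$ if and only if $\lambda\in\Sigma$.\qed

\end{document}
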